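\documentclass[aps,prd,onecolumn,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Non-adiabatic $F(R)$ Gravity and the $H_0$-tension:\\ an Optimal Bound on the Sound Horizon and the Role of Negative Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how much $F(R)$ gravity can shorten the sound horizon when the scalaron is not required to follow the minimum of its effective potential. We first consider stable, screened models with a late de Sitter point, and arbitrary homogeneous solutions with $R\ge0$. These models have no de Sitter saddle point near recombination. At fixed physical densities, the sound horizon is reduced by at most $157\,\mathrm{Mpc}\times(S-1)^2/(2S)$, up to a small explicit correction, where $S$ is the expansion rate at nucleosynthesis in units of the standard one. For $|S-1|\le0.1$ this is $0.9$ Mpc, whereas the $H_0$-tension calls for about $10$ Mpc. The underlying inequality is optimal. It is saturated in the limit of perfect screening, where the scale factor becomes a polygon in conformal time. We then show that the condition $R\ge0$ cannot be dropped. An explicit model with $F_R>0$, $F_{RR}>0$ and an arbitrarily heavy scalaron produces early dark energy through oscillations of the curvature, and reduces the sound horizon by the required amount. All results concern the homogeneous background.
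\end{abstract}

\maketitle

\section{Introduction}

The Hubble constant obtained from the Cepheid-calibrated distance ladder \cite{Riess} remains higher than the value inferred from the cosmic microwave background \cite{Planck}. Baryon acoustic oscillations and uncalibrated supernovae fix the product $H_0r_d$, where $r_d$ is the sound horizon at the drag epoch. The higher value of $H_0$ therefore calls for a reduction of $r_d$ by about $7\%$, or $10$ Mpc \cite{Bernal,Knox}. Early dark energy is the best studied way of achieving this \cite{Karwal,Poulin,Agrawal}, and other proposals are reviewed in \cite{Cai,WangGuo}.

It is natural to ask whether the scalaron of $F(R)$ gravity can play this role. Fits of particular models were carried out in \cite{Odintsov,DWang}. Nojiri, Odintsov and Oikonomou \cite{NOO} proposed instead that the Einstein frame potential has a de Sitter saddle point at the curvature of recombination. The strongest general result known to us is due to Chen, Katsuragawa, Nojiri and Qiu \cite{Chen}. They showed at the background level that local tests of gravity exclude potential-driven early dark energy, in which the scalaron sits at the minimum of its effective potential and its kinetic energy is neglected. They stressed that their argument fails without this assumption, because $F_R$ may then take values in the early Universe which local tests do not constrain, and they left that case open. The late-time constraints of \cite{Brax,WHK} also rely on adiabatic tracking. The assumption matters, since scalaron oscillations grow towards the past and become nonlinear \cite{Starobinsky,ABS}.

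In this paper we treat the non-adiabatic case, and we find that the answer depends on the sign of the curvature. If $R\ge0$, we prove a bound on $r_d$ which holds for every screened model and for oscillations of any amplitude and frequency. The bound is quadratic in the deviation of the expansion rate at nucleosynthesis, and it falls short of the required reduction by at least a factor of ten. If $R$ may become negative, we construct a model which gives the required reduction while $F_R$ stays arbitrarily close to unity.

The main tool is a combination of the Friedmann and trace equations whose growth in conformal time is bounded independently of the scalaron dynamics. The variables we use are related to the known description in terms of a conformally coupled scalar \cite{Bekenstein}. Solutions with $R\simeq0$ between sharp spikes were found earlier for the scalaron-dominated reheating era \cite{ABS,MN}, and the model of Section III has essentially the functional form studied there, in a different range of parameters. To our knowledge, the bound, its optimality and the application of that model to the sound horizon are new.

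In Section II we introduce the screened models, exclude the saddle point, derive the bound and show that it is optimal. Section III contains the model with negative curvature, and Section IV the conclusions.

\section{Screened $F(R)$ Gravity and the Sound Horizon}

\subsection{General properties of $F(R)$ cosmology}

We work in the Jordan frame, with Lagrangian $F(R)/2\kappa^2+\mathcal L_{\rm matter}$, and define
\begin{equation}
\phi=F_R(R)\,,\qquad U=RF_R(R)-F(R)\,,\qquad dU=R\,d\phi\,.
\end{equation}
The Einstein frame potential is $V=U/\phi^2$. A de Sitter point is a root $R>0$ of $2U=R\phi$. For a flat FRW metric, the Friedmann and trace equations are
\begin{equation}
\label{FRW}
3\phi H^2+3H\dot\phi=\kappa^2\rho+\frac U2\,,\qquad
3(\ddot\phi+3H\dot\phi)=\kappa^2(\rho-3p)+2U-R\phi\,.
\end{equation}
Matter is conserved in this frame, and we write
\begin{equation}
\kappa^2a^4\rho=\Gamma+Ma-\Theta(a)\,,\qquad \Theta\ge0\,.
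\end{equation}
The positive constants $\Gamma$ and $M$ describe radiation and dust, with neutrinos treated as massless. The function $\Theta$ accounts for the fact that $a^4\rho$ is lower before $e^+e^-$ annihilation is complete. We need only its sign. Conservation gives $\kappa^2a^3(\rho-3p)=M-\Theta_a$, where $\Theta_a=d\Theta/da$.

Let a prime on a function of time denote the derivative with respect to conformal time $\eta$, and put $y=a\phi$. Then $a^4(\phi H^2+H\dot\phi)=a'y'$ and $a^3(\ddot\phi+3H\dot\phi)=y''-a''\phi$. The definition of $R$ and Eqs.~(\ref{FRW}) become
\begin{align}
6a''&=a^3R\,,\label{ea}\\
3y''&=M-\Theta_a+a^3\left(2U-\tfrac12\phi R\right),\label{ey}\\
3a'y'&=\Gamma+Ma-\Theta+\tfrac12a^4U\,.\label{ec}
\end{align}

Our reference history is that of Einstein gravity with the same $\Gamma$ and $M$, and with $\Theta=0$. Its cosmological constant is negligible before the drag epoch $a_d$. Thus
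\begin{equation}
\eta_{\rm GR}(a)=\eta_e\left(\sqrt{1+x}-1\right),\qquad
x=\frac a{a_{\rm eq}}\,,\quad a_{\rm eq}=\frac\Gamma M\,,\quad \eta_e=\frac{2\sqrt{3\Gamma}}M\,.
\end{equation}
In both theories the sound horizon is $r_d=\int^{\eta_d}c_s\,d\eta$, with the same decreasing function $c_s(a)=[3(1+3\rho_b/4\rho_\gamma)]^{-1/2}$. We compare them at the same $a_d$.

\subsection{Screened models and the saddle point condition}

We call a model \emph{screened} on an interval $I\subset[0,\infty)$ of curvatures if:
\begin{enumerate}
\item[(i)] $F$ is smooth on $I$, with $F_R>0$ and $F_{RR}>0$;
\item[(ii)] $I$ contains a de Sitter point $R_{\rm late}$ and a curvature $R_*\ge R_{\rm late}$, such that $1-\delta\le F_R\le1$ for all $R\ge R_*$ in $I$.
\end{enumerate}
We consider solutions whose curvature stays in $I$, and we use the parameter
\begin{equation}
\lambda=\frac{R_*a_d^3}{M}=\frac{R_*}{\kappa^2\rho_m(a_d)}\,.
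\end{equation}
Throughout we take $\delta,\lambda\le1/10$.

Condition (i) is the usual stability requirement. Condition (ii) is what local tests impose on the function $F$. Screening of the Galaxy gives $\delta\lesssim10^{-6}$, with $R_*$ the present cosmic curvature \cite{HS,WHK}. Below $R_*$ the function is arbitrary apart from (i), so the cosmological field may make excursions of order one to small $\phi$. In common models, $R\ge0$ already follows from the absence of ghosts. For example, for $F=R-2\Lambda R/(R+R_c)$ with $0<R_c<2\Lambda$, the condition $F_R>0$ on the high-curvature branch requires $R>\sqrt{2\Lambda R_c}-R_c>0$.

By (i), $U$ is a convex function of $\phi$ with slope $R$. For any two curvatures in $I$, in either order,
\begin{equation}
\label{cvx}
R_1(\phi_2-\phi_1)\le U_2-U_1\le R_2(\phi_2-\phi_1)\,.
\end{equation}
We apply this three times. The left inequality for the pair $(R_{\rm late},R)$ gives $U\ge-R_{\rm late}\phi_{\rm late}/2$. The right inequality for $(R_{\rm late},R_*)$ gives $U(R_*)\le R_*\phi_*\le R_*$. The right inequality for $(R_*,R)$ then gives $U\le R_*+R(\phi-\phi_*)$. Hence, on all of $I$,
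\begin{equation}
\label{Ub}
U\ge-\frac{R_*}2\,,\qquad U+(1-\phi)R\le R_*+\delta R\,,\qquad (1-\phi)R\ge0\,.
\end{equation}

These inequalities settle the status of the saddle point of Ref.~\cite{NOO}.\footnote{We do not use the integral form $F=-R/\int Q\,dR$ of Ref.~\cite{NOO}. Substitution shows that it solves $RF_R-F=QF^2$, and not the equation $RF_R-F=QF_R^2$ which expresses $V=Q$.} At a de Sitter point with $R\ge R_*$ we have $2U=R\phi\ge(1-\delta)R$, so (\ref{Ub}) implies
\begin{equation}
R\le\frac{2R_*}{1-3\delta}\,.
\end{equation}
A screened model thus has no de Sitter point of any type near recombination. Even without the bound on $F_R$ in (ii), Eq.~(\ref{cvx}) shows that two de Sitter points $R_1<R_2$ satisfy $\phi_2/\phi_1\ge2-R_1/R_2$. The saddle point therefore requires $F_R$ to change by a factor of about two or more.

\subsection{Bounding the sound horizon}

We now consider an arbitrary solution. Let $\eta_i$ be any instant before the drag epoch at which the Universe is expanding and $\ddot a\le0$. The latter condition is equivalent to $a^4R\le6a'^2$. We characterize the expansion rate at this instant by
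\begin{equation}
S=\frac{a'(\eta_i)}{\sqrt{\Gamma/3}}>0\,,
\end{equation}
which is the ratio of $H$ to its standard radiation-era value $\sqrt{\Gamma/3}/a^2$. Since $R\ge0$, Eq.~(\ref{ea}) shows that $a'$ is non-decreasing, so it stays positive.

Put $q=1-4\delta$ and define
\begin{equation}
\label{K}
K=3qa'+3y'+\frac{\Theta}{a'}=3qa'+\frac{\Gamma+Ma+\frac12a^4U}{a'}\,,
\end{equation}
where the second form follows from (\ref{ec}). Differentiating the first form and using (\ref{ea}) and (\ref{ey}), we find
\begin{equation}
K'=M+a^3\left[2U+\tfrac12(1-\phi)R-2\delta R\right]-\frac{\Theta a''}{a'^2}\,.
\end{equation}
By (\ref{Ub}), $2U+\frac12(1-\phi)R\le2[U+(1-\phi)R]\le2R_*+2\delta R$. The curvature therefore drops out, however large it becomes, and for $a\le a_d$,
\begin{equation}
\label{Kp}
K'\le M+2R_*a^3\le(1+2\lambda)M\,.
\end{equation}

At $\eta_i$, Eq.~(\ref{Ub}) and $a^4R\le6a'^2$ give $\frac12a^4U\le\frac12\lambda Ma+3\delta a'^2$. Since $q+\delta\le1$,
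\begin{equation}
\label{Ki}
K(\eta_i)\le\sqrt{3\Gamma}\left[S+\frac{1+(1+2\lambda)x_i}{S}\right].
\end{equation}
At any later time with $a\le a_d$, the bound $U\ge-R_*/2$ shows that the numerator in (\ref{K}) is at least $(1-\lambda/4)\Gamma(1+x)$. The inequality of arithmetic and geometric means then gives
\begin{equation}
\label{Kl}
K\ge2\sqrt{3\Gamma}\,\sqrt{q(1-\lambda/4)(1+x)}\,.
\end{equation}
We integrate (\ref{Kp}), insert (\ref{Ki}) and (\ref{Kl}), and divide by $(1+2\lambda)M$. Using $\sqrt{1-z}\ge1-3z/4$ for $0\le z\le8/9$, we have $\sqrt{q(1-\lambda/4)}/(1+2\lambda)\ge1-3\delta-3\lambda$. Hence
\begin{equation}
\label{time}
\frac{\eta-\eta_i}{\eta_e}\ge(1-3\delta-3\lambda)\sqrt{1+x}-\frac12\left(S+\frac1S\right)-\frac{x_i}{2S}\,.
\end{equation}

To pass to the sound horizon, let $T(a)=\eta(a)-\eta_i$ for $a\ge a_i$, and $T(a)=0$ for $a<a_i$. Define
\begin{equation}
\label{Delta}
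\Delta=\eta_e\left[\frac{(S-1)^2}{2S}+\zeta\right],\qquad
\zeta=3(\delta+\lambda)\sqrt{1+x_d}+\frac{x_i}{2\min(1,S)}\,.
\end{equation}
Then $T(a)\ge\eta_{\rm GR}(a)-\Delta$ on $[0,a_d]$. For $a\ge a_i$ this follows from (\ref{time}), and for $a<a_i$ from $\eta_{\rm GR}\le\eta_ex_i/2$. We drop the positive contribution to $r_d$ from times before $\eta_i$ and integrate by parts:
\begin{equation}
\label{parts}
r_d\ge c_s(a_d)T(a_d)+\int_0^{a_d}T(a)\left(-\frac{dc_s}{da}\right)da\,.
\end{equation}
The same expression with $T$ replaced by $\eta_{\rm GR}$ equals $r_d^{\rm GR}$. The weights are non-negative and add up to $c_s(0)=1/\sqrt3$. We have proved the following.

\medskip\noindent\textbf{Result 1.} \emph{In a screened model, every flat FRW solution which is expanding with $\ddot a\le0$ at $\eta_i$, and whose curvature stays in $I$ up to $a_d$, obeys (\ref{time}) and}
\begin{equation}
\label{main}
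r_d^{\rm GR}-r_d\le\frac{\eta_e}{\sqrt3}\left[\frac{(S-1)^2}{2S}+\zeta\right].
\end{equation}

Note that no assumption has been made on the scalaron mass or on the size of its oscillations.

\subsection{The limit of perfect screening and optimality of the bound}

To see why the bound is quadratic, we set $\Theta=0$ and introduce
\begin{equation}
s=\frac{a+y}2\,,\qquad b=\frac{a-y}2=\frac{a(1-\phi)}2\,,\qquad a=s+b\,.
\end{equation}
Equations (\ref{ea})--(\ref{ec}) are then equivalent to
\begin{align}
6s''&=M+a^3\left[2U+\tfrac12(1-\phi)R\right],\label{es}\\
6b''&=-M+a^3\left[\tfrac12(1+\phi)R-2U\right],\label{eb}\\
3s'^2&=\Gamma+Ms+3b'^2+Mb+\tfrac12a^4U\,.\label{esc}
\end{align}
Consider any sequence of screened models with $\delta\to0$ and $R_*\to0$. Take solutions on a fixed interval $[\eta_i,\eta_f]$, with the same initial values $a_i$, $a_i'>0$ and $\phi_i\in(0,1)$. Far along the sequence $\phi_i<1-\delta$, so the initial curvature is below $R_*$ and the initial value of $U$ tends to zero.

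First, $a$ and $a'$ are uniformly bounded. Indeed, for any fixed $A$, as long as $a\le A$ we eventually have $3qa'\le K$ and $K'\le M+2R_*A^3\le2M$. This bounds $a'$, and hence $a$, independently of $A$, so it suffices to choose $A$ above that bound.

It follows that $\int a^3R\,d\eta=6[a'(\eta_f)-a_i']$ is bounded. By (\ref{Ub}), both $a^3U$ and $a^3(1-\phi)R$ then tend to zero in $L^1$. Equation (\ref{es}) shows that $s$ converges in $C^1$ to a parabola with $6s''=M$. On this parabola,
\begin{equation}
\label{D}
D\equiv3s'^2-\Gamma-Ms=\frac\Gamma4\left(S-\frac{1+x_i}S\right)^2+\frac{\Gamma x_i(1-\phi_i)}2
\end{equation}
is a positive constant, which we have evaluated at $\eta_i$ using (\ref{ec}).

The functions $a'$ are monotone and bounded, so by Helly's theorem a subsequence converges pointwise. Along it, $b$ converges uniformly to a function $b\ge0$, and (\ref{esc}) gives
\begin{equation}
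\label{ball}
3b'^2+Mb=D\qquad\text{almost everywhere.}
\end{equation}
On compact subsets of the region $b>0$ we eventually have $\phi<1-\delta$, and hence $0\le R<R_*$. In the limit $a''=0$ there, that is, $b''=-M/6$.

By (\ref{ball}), each component of this region, except possibly the first and the last, is a full parabolic arch of length $L=4\sqrt{3D}/M$. There are therefore finitely many. On the set $b=0$ we have $b'=0$ almost everywhere, so by (\ref{ball}) this set has measure zero, and the arches join end to end. The first arch is fixed by the initial data, because $a''\to0$ uniformly near $\eta_i$. The limit is thus unique, and the whole sequence converges.

\medskip\noindent\textbf{Result 2.} \emph{In the limit of perfect screening, $a(\eta)$ converges uniformly to a polygon inscribed in the parabola $s(\eta)$, with vertices equally spaced by $L$. The parabola solves $3s'^2=\Gamma+D+Ms$. The limit does not depend on the form of $F$.}
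\medskip

The variable $b$ moves like a ball bouncing elastically in a uniform field. Its conserved energy $D$ acts as dark radiation, so it cannot be switched on near equality. Moreover, $D\simeq\Gamma(S-1/S)^2/4$ is of second order in $S-1$, because $b'$ enters $a'=s'+b'$ linearly but enters the energy quadratically.

At the top of each arch $b'=0$, so that $3s'^2=\Gamma+Ma$. We also have $6s'=\sqrt{3\Gamma}\,[S+(1+x_i)/S]+M(\eta-\eta_i)$. Together these give equality in (\ref{time}) with $\delta=\lambda=0$.

It remains to exhibit an admissible sequence. Take $F=R-2\sqrt{\mu R}$ on $I=(\mu,\infty)$, for which $U=\mu/(1-\phi)$, $R_{\rm late}=9\mu$ and $R_*=\mu/\delta^2$. Let $\mu\to0$ with $\delta\propto\mu^{1/3}$. The solutions exist on the whole interval: $y'>0$ keeps $\phi$ away from $0$, and the bound on $K$ bounds $a'$, $y'$ and $U$, which keeps $\phi$ away from $1$. Hence \emph{the dependence on $S$ in (\ref{time}) cannot be improved}.

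The bound (\ref{main}) is nearly attained as well. For $x_i\to0$ the polygon satisfies $a\ge s$, and $s$ grows faster than the reference solution, so $T\le\eta_{\rm GR}$ everywhere. If the top of an arch falls at $a_d$, Eq.~(\ref{parts}) becomes an equality in this limit and gives a reduction of at least $c_s(a_d)\Delta$. This is $78\%$ of the right-hand side of (\ref{main}).

\subsection{Consequences for the $H_0$-tension}

We use $\Omega_mh^2=0.1424$, $\Omega_rh^2=4.18\times10^{-5}$ and $z_d=1060$ \cite{Planck}. These give $\eta_e=272$ Mpc, $\eta_e/\sqrt3=157$ Mpc, $x_d=3.2$ and $r_d^{\rm GR}=147$ Mpc. We place $\eta_i$ at the epoch of deuterium burning, at a temperature near $70$ keV, where $x_i\simeq1.2\times10^{-5}$ and $\Theta/\Gamma<10^{-2}$. The generous values $\delta=\lambda=10^{-5}$ allow $R_*$ to be $10^3$ times the present curvature, and give $\zeta<1.4\times10^{-4}$ for $S\ge1/2$.

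Primordial abundances give $G_{\rm BBN}/G_0=0.99^{+0.06}_{-0.05}$ at $2\sigma$ \cite{Alvey}, that is, $|S-1|\lesssim0.03$. That analysis assumes a constant rescaling of $H$, and we have not recomputed the abundances, so we also quote a much wider window. The function $a'$ is monotone, so $S$ cannot hide large deviations by oscillating. An instant with $\ddot a\le0$ exists whenever $a'/\sqrt{\Gamma/3}$ stays in $[0.9,1.1]$ while $a$ grows by a factor $11/9$, since otherwise $a'/a$ would increase throughout. Result 1 yields
\begin{equation}
r_d^{\rm GR}-r_d\le
\begin{cases}
0.1\ \mathrm{Mpc}\,,&|S-1|\le0.03\,,\\
0.9\ \mathrm{Mpc}\,,&|S-1|\le0.1\,.
\end{cases}
\end{equation}
At fixed $H_0r_d$, even the wider window raises $H_0$ by only about $0.6\%$. A reduction of $10$ Mpc would require $S^2>2$ or $S^2<1/2$ at every decelerating instant of this epoch. These statements hold at fixed physical densities and fixed $z_d$, but (\ref{main}) applies separately to each choice of these parameters.

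Finally, we check that the condition $F_R\le1$ need not hold up to infinite curvature, so that an inflationary $R^2$ term is allowed. Suppose only that $F_R(R_*)\ge1-\delta$ and $F_R(R^*)\le1-\delta/2$ at some high curvature $R^*$, and let $|S-1|\le0.1$. All the estimates above hold until $\phi$ first reaches $1$. At that instant, (\ref{cvx}) and (\ref{Ub}) would give $U\ge(\delta R^*-R_*)/2$.

On the other hand, (\ref{K}) implies $\frac12a^4U\le a'K-3qa'^2\le K^2/(12q)$. Since $\eta-\eta_i\le(a-a_i)/a_i'$, Eqs.~(\ref{Kp}) and (\ref{Ki}) give $K\le\sqrt{3\Gamma}\,[S+(1+(1+2\lambda)x)/S]$. The resulting bound on $U$ decreases with $a$, and for the above parameters it is below $3\Gamma/a_i^4$. Thus $\phi$ never reaches $1$ if
\begin{equation}
\delta R^*>R_*+6\Gamma/a_i^4\,,
\end{equation}
which also ensures $\phi_i<1$. This corresponds to $R^*/\kappa^2\simeq4\times10^6\,\mathrm{g\,cm^{-3}}$. A term $R^2/6m^2$ with $m\ge10^{-3}$ eV changes $F_R$ by less than $10^{-23}$ in this range.

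\section{Negative Curvature and Early Dark Energy from an Oscillating Scalaron}

We now show that Result 1 fails if the curvature may change sign. Consider
\begin{equation}
\label{model}
F(R)=R-2\Lambda+G(\varepsilon R)\,,\qquad
G(r)=\sqrt{r^2+\nu^2}-\nu+\frac{r^2}{2\pi^2X_0}\,,
\end{equation}
where $\Lambda$, $X_0$ and $\nu$ are positive constants and $\varepsilon$ is small. For every $R$,
\begin{equation}
0<F_{RR}\le\varepsilon^2\left(\frac1\nu+\frac1{\pi^2X_0}\right).
\end{equation}
The Compton wavelength $\sqrt{3F_{RR}}$ can therefore be made shorter than any laboratory scale, at all curvatures at once. There is a de Sitter point at $R=4\Lambda+O(\varepsilon^2)$.

Let $\xi=dG/dr$, and let $W(\xi)=r\xi-G$ be the Legendre transform of $G$. It is smooth and strictly convex, with minimum $W(0)=0$. Then
\begin{equation}
\phi=1+\varepsilon\xi\,,\qquad U=2\Lambda+W(\xi)\,,\qquad R=W_\xi/\varepsilon\,.
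\end{equation}
We again take $\Theta=0$, and put $\chi=a\xi=-2b/\varepsilon$ and $u=b'$. On bounded sets with $s$ away from zero we have $a=s+O(\varepsilon)$ and $\xi=\chi/s+O(\varepsilon)$. Equations (\ref{es})--(\ref{esc}) become
\begin{align}
\varepsilon\chi'&=-2u\,,\qquad 6\varepsilon u'=s^3W_\xi+O(\varepsilon)\,,\label{fast}\\
6s''&=M+s^3\left(4\Lambda+2W-\tfrac12\xi W_\xi\right)+O(\varepsilon)\,,\label{slow}\\
3s'^2&=\Gamma+Ms+(\Lambda+X)s^4+O(\varepsilon)\,,\qquad X\equiv\frac{3u^2}{s^4}+\frac W2\,,\label{con}
\end{align}
where $W$ and $\xi W_\xi$ are evaluated at $\chi/s$, and the remainders are smooth. We choose initial values of $s$, $\chi$ and $u$ independent of $\varepsilon$ and with $X>0$, and fix $s'>0$ by the exact constraint.

At frozen $s$, the leading part of (\ref{fast}) conserves $X$, and its orbits with $X>0$ are closed and have non-zero frequency. We may thus use the averaging theorem for one frequency (\cite{Arnold}, Sec.~52). It applies to a smooth system $d\theta/d\tau=\omega(\mathbf z)+O(\varepsilon)$, $d\mathbf z/d\tau=\varepsilon\mathbf g(\mathbf z,\theta,\varepsilon)$, periodic in $\theta$, with $\omega\neq0$. It states that $\mathbf z$ stays within $O(\varepsilon)$ of the solution of the $\theta$-averaged system for $\tau=O(1/\varepsilon)$, as long as that solution stays in a compact subset of the domain. Here $\tau=\eta/\varepsilon$ and $\mathbf z=(s,s',X)$.

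The averaged solution obeys the average of (\ref{slow}). Being the limit of exact solutions, it also obeys (\ref{con}) without the remainder. Differentiating the latter and comparing with the former gives
\begin{equation}
\label{dX}
s\frac{dX}{ds}=-4X+\left\langle2W-\tfrac12\xi W_\xi\right\rangle .
\end{equation}
Let $E=X-W/2=3u^2/s^4$. The identity $\langle\chi'^2\rangle=-\langle\chi\chi''\rangle$ for the fast motion gives $\langle\xi W_\xi\rangle=4\langle E\rangle$, so the right-hand side of (\ref{dX}) equals $-6\langle E\rangle$. Along an orbit $d\eta\propto d\xi/\sqrt E$, and therefore
\begin{equation}
\langle E\rangle=\frac{J}{2\,dJ/dX}\,,\qquad J(X)=\int_{W<2X}\sqrt{X-\tfrac12W(\xi)}\;d\xi\,.
\end{equation}
Hence $s^3J(X)$ is constant, as for an oscillating scalar field in Einstein gravity \cite{Turner}. This also shows that the averaged solution stays in a compact subset of $X>0$ over any compact range of $s>0$, as the theorem requires.

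As $\nu\to0$, the function $W$ converges uniformly to $\frac12\pi^2X_0\max(|\xi|-1,0)^2$. For this potential $J=2\sqrt X+X/\sqrt{X_0}$. Writing the constant as $a_c^3\sqrt{X_0}$, we obtain
\begin{equation}
\label{EDE}
X(a)=X_0\left[\sqrt{1+(a_c/a)^3}-1\right]^2 .
\end{equation}
This component scales as dust for $a\ll a_c$, so it is negligible at nucleosynthesis, and it dilutes as $a^{-6}$ for $a\gg a_c$. A transition of this kind, produced by a rotating axion, was applied to the $H_0$-tension in \cite{Co}.

To show that the effect is large enough, take $a_c=a_{\rm eq}$ and $X_0=\beta\Gamma/a_{\rm eq}^4$. Then
\begin{equation}
a^4X=\beta\Gamma x\left(\sqrt{1+x^3}-x^{3/2}\right)^2 .
\end{equation}
This never exceeds $\beta\Gamma x$, and for $x\le1$ it is at least $\beta\Gamma x/6$. The conformal time at $x=1$ is therefore at most $\eta_e/(1+\sqrt{2+\beta/6})$, compared with $\eta_e/(1+\sqrt2)$ in the reference history. For $\beta=18$ the difference exceeds $28$ Mpc. Since $c_s>0.52$ for $x\le1$, and $X>0$ also at later times, $r_d$ is reduced by more than $14$ Mpc. By continuity, every reduction up to $14$ Mpc occurs for some $\beta\le18$, and this remains true for sufficiently small $\nu$ and $\varepsilon$.

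At nucleosynthesis $a'=s'+u$, with $3u^2\le\beta\Gamma x$ in the limit. For $x\le x_i$ the instantaneous expansion rate thus differs from the standard one by less than $2\%$.

\medskip\noindent\textbf{Result 3.} \emph{On any compact range of $a>0$, the model (\ref{model}) has solutions with $F_{RR}>0$ and $F_R=1+O(\varepsilon)$ whose scale factor converges uniformly, as $\varepsilon\to0$ and then $\nu\to0$, to that of $\Lambda$CDM with the additional density $X/\kappa^2$ of Eq.~(\ref{EDE}). The parameters can be chosen so that $r_d$ is reduced by $10$ Mpc while $|S-1|<0.02$ at nucleosynthesis.}
\medskip

After dividing $F$ by a constant $1+O(\varepsilon)$, these solutions satisfy all the hypotheses of Result 1 except $R\ge0$. Their curvature oscillates with an amplitude of order $1/\varepsilon$, which is why the potential-driven constraint of \cite{Chen} does not apply to them.

Result 3 is an existence statement for the classical background, and does not establish a viable cosmology. Rapidly oscillating anharmonic condensates are prone to resonant growth of inhomogeneities \cite{JK,SPA}. Such growth may well change the dilution law (\ref{EDE}), and we have not analyzed it.

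\section{Conclusions}

We have studied the sound horizon in $F(R)$ gravity without assuming that the scalaron tracks the minimum of its effective potential, which is the case left open in \cite{Chen}. Screened models have no de Sitter saddle point near recombination. For $R\ge0$, all their homogeneous solutions obey the bound (\ref{main}), which follows from an optimal inequality for the conformal time. In the limit of perfect screening, nonlinear scalaron oscillations act as dark radiation whose density is quadratic in the deviation of the expansion rate at nucleosynthesis. At fixed physical densities, they can supply less than a tenth of the reduction needed for the $H_0$-tension.

Among stable models with a late de Sitter point which pass local tests and keep the expansion rate at nucleosynthesis near its standard value, a substantially smaller sound horizon therefore requires $R<0$ at some time between nucleosynthesis and the drag epoch. The model (\ref{model}) shows that this route does exist at the background level. Whether it survives the growth of perturbations remains open.

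\end{document}
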